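\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Rma}[Thm]{Remark}
\newtheorem{Exmp}[Thm]{Example}

\newcommand{\calp}{\mathcal P}
\newcommand{\calq}{\mathcal Q}
\newcommand{\calt}{\mathcal T}
\newcommand{\calz}{\mathcal Z}
\newcommand{\cale}{\mathcal E}
\newcommand{\cala}{\mathcal A}
\newcommand{\cali}{\mathcal I}
\newcommand{\caln}{\mathcal N}
\newcommand{\cald}{\mathcal D}
\newcommand{\calh}{\mathcal H}
\newcommand{\XA}{\mathbf X,\mathbf A}
\newcommand{\aaa}{\mathbf a}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pt}{\mathrm{pt}}
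\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\hlim}[1]{\varprojlim\nolimits^{#1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}
\let\emptyset=\varnothing

\title[Cohomology of polyhedral products over posets]{The Cohomology of Polyhedral Products over Arbitrary Finite Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55U10, 55U25. Secondary 06A07, 13F05, 13F55}
\keywords{Finite posets, polyhedral products, cohomology rings, higher limits, arithmetical rings}

\begin{document}

\begin{abstract}
Kishimoto and Levi showed that the cohomology of a polyhedral product over a finite poset is an inverse limit, the polyhedral tensor product, provided that the poset is lower saturated, the restriction maps of the pairs have sections, and a K\"unneth formula holds. We remove the first two hypotheses. For every finite pointed poset we give a natural presentation of the cohomology ring in terms of the long exact sequences of the pairs, and we deduce exactly when the Kishimoto--Levi formula is valid. We then drop the third hypothesis as well, and show that the long exact sequences still determine the integral cohomology groups, although not the ring. Finally we prove that, in the underlying vanishing theorem for higher limits, sections can be replaced by surjectivity if and only if the ground ring is arithmetical.
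\end{abstract}

\maketitle

A polyhedral product is assembled from cartesian products of spaces according to a combinatorial pattern, and one would like to read its cohomology from the pattern and from the cohomology of the pieces. The model for such a statement is the theorem of Davis and Januszkiewicz \cite{DJ}, which identifies the cohomology of the polyhedral product of $(\C P^\infty,*)$ over a simplicial complex with the Stanley--Reisner ring. Notbohm and Ray \cite{NR} explained this by the vanishing of certain higher limits. For general pairs over a simplicial complex \cite{BBCG1}, the cohomology and its products were computed by Zheng \cite{Z} and by Bahri, Bendersky, Cohen and Gitler \cite{BBCG2,BBCG3}. These computations require a freeness condition, automatic over a field, and are expressed through chosen splittings of the long exact sequences of the pairs.

Kishimoto and Levi \cite{KL} defined the polyhedral product $\calz_\calp(\XA)$ of a collection of pairs $(X_v,A_v)$ over any finite pointed poset $\calp$, as a homotopy colimit. To the restriction maps $\aaa=\{a_v\colon h^*(X_v)\to h^*(A_v)\}$ they attached a functor $\calt_{\calp,\aaa}$ on $\calp\op$, whose limit $\calt_\calp(\aaa)$ is the \emph{polyhedral tensor product}. They proved \cite[Theorem 3]{KL} that
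\[
h^*(\calz_\calp(\XA))\cong\calt_\calp(\aaa)
\]
under three hypotheses: $\calp$ is lower saturated, each $a_v$ has a section, and $h^*$ satisfies the strong K\"unneth formula. Their general vanishing theorem for higher limits has since been put in the setting of Mackey functors by Carri\'on Santiago and D\'iaz Ramos \cite{CD}. In another direction, Yu \cite{Y} introduced polyhedral products over a space with faces, which include those over posets. He obtained stable decompositions when all the $X_v$ or all the $A_v$ are contractible, and computed the ring for pairs such as $(D^{n+1},S^n)$ and $(\C P^\infty,*)$.

In this paper we treat arbitrary posets and arbitrary pairs together. Let $h^*$ be a commutative multiplicative cohomology theory, and put $\Bbbk=h^*(\pt)$. We call a collection of CW pairs \emph{projective} if the kernel, image and cokernel of each $a_v$ are projective $\Bbbk$-modules, and the K\"unneth formula holds for the products $\prod_vY_v$ with $Y_v\in\{X_v,A_v\}$. If $\Bbbk$ is a graded field, only the K\"unneth hypothesis of \cite{KL} remains. In particular every collection of finite type is projective for ordinary cohomology with field coefficients. For integral cohomology, a collection of finite type is projective exactly when all $H^*(X_v)$, $H^*(A_v)$ and $H^*(X_v,A_v)$ are torsion free.

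For disjoint sets of vertices $I$ and $J$, let $\calp_I$ consist of the objects that lie above every vertex in $I$, and let $\calp_{I,J}\subseteq\calp_I$ consist of those that also lie above some vertex in $J$. Put $H^{I,J}=h^*(|\calp_I|,|\calp_{I,J}|)$. Cup products make
\[
\bigoplus_{(I,J)}H^{I,J}\otimes\bigotimes_{v\in I}h^*(X_v,A_v)\otimes\bigotimes_{v\in J}h^*(A_v)\otimes\bigotimes_{v\notin I\cup J}h^*(X_v)
\]
into an algebra. We define the \emph{extended polyhedral tensor product} $\cale_\calp(\XA)$ as its quotient by three families of linear relations, one for each map in the long exact sequence of a pair (Definition \ref{Def-E}). No choices are involved.

\begin{Th}\label{Intro-ring}
Let $\calp$ be any finite pointed poset, and let $(\XA)$ be a projective collection. Then there is a natural isomorphism of $\Bbbk$-algebras
\[
h^*(\calz_\calp(\XA))\cong\cale_\calp(\XA).
\]
As a module this algebra is $\bigoplus_{(I,J)}H^{I,J}\otimes W^{I,J}$, where
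\[
W^{I,J}\cong\bigotimes_{v\in I}\Ker a_v\otimes\bigotimes_{v\in J}\Coker a_v\otimes\bigotimes_{v\notin I\cup J}\Ima a_v.
\]
\end{Th}

For simplicial complexes, the additive statement is the decomposition of \cite{Z,BBCG2}. The natural presentation appears to be new in that case too. Theorem \ref{Intro-ring} lets us measure the failure of the Kishimoto--Levi formula. Let $\overline H^{I,J}\subseteq H^{I,J}$ consist of the classes that vanish at every point.

\begin{Th}\label{Intro-criterion}
Let $\calp$ be a finite pointed poset.
\begin{enumerate}[\rm (a)]
\item For every projective collection, the natural map
\[
\rho\colon h^*(\calz_\calp(\XA))\to\calt_\calp(\aaa)
\]
is surjective, with kernel $\bigoplus_{(I,J)}\overline H^{I,J}\otimes W^{I,J}$.
\item The map $\rho$ is an isomorphism for all projective collections with surjective $a_v$ if and only if every component of every $|\calp_I|$ is $h^*$-acyclic.
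\item For ordinary cohomology and any projective collection,
\[
H^*(\calz_\calp(\XA))\cong\bigoplus_n\hlim{n}\calt_{\calp,\aaa}
\]
as modules. If the $a_v$ are surjective, there is a natural such isomorphism of algebras.
\end{enumerate}
\end{Th}

If $\calp$ is lower saturated, the components in (b) are cones, and one recovers the theorem of Kishimoto and Levi. The last assertion of (c) is false without surjectivity (Example \ref{Ex-Hopf}).

We next drop the K\"unneth hypothesis. For a collection $\mathbf f$ of maps of cochain complexes, let $\mathbf R\calt_\calp(\mathbf f)$ be the total complex of the cochains on $\calp$ with coefficients in $\calt_{\calp,\mathbf f}$.

\begin{Th}\label{Intro-torsion}
Let $\Bbbk$ be a principal ideal domain, $\calp$ any finite pointed poset, and $(\XA)$ any collection of CW pairs of finite type. For each $v$, let $f_v$ be a map of complexes of free $\Bbbk$-modules whose long exact cohomology sequence is isomorphic to that of $(X_v,A_v)$. Then
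\[
H^*(\calz_\calp(\XA);\Bbbk)\cong H^*(\mathbf R\calt_\calp(\mathbf f)).
\]
Hence this module depends only on $\calp$ and on the long exact sequences of the pairs. If $a_v$ is surjective, then $f_v$ may be any lift of $a_v$ to free resolutions.
\end{Th}

For simplicial complexes and field coefficients, this dependence is proved in \cite[Section 5]{BBCG3}. Theorem \ref{Intro-torsion} is only additive, and this cannot be helped. Over $\Z$, the presentation in Theorem \ref{Intro-ring} fails for some poset as soon as one pair has torsion (Proposition \ref{Prop-sharp}), and no other formula in the same data can give the ring (Example \ref{Ex-RP}).

Our last theorem is algebraic. By \cite[Theorem 2]{KL}, over any commutative ring the functor $\calt_{\calp,\aaa}$ is acyclic if $\calp$ is lower saturated and the $a_v$ have sections. We determine how far each hypothesis can be weakened. A commutative ring is \emph{arithmetical} if its lattice of ideals is distributive. Examples are $\Z$, $\Z/n$ and all Pr\"ufer domains.

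\begin{Th}\label{Intro-arithmetical}
Let $\Bbbk$ be a commutative ring.
\begin{enumerate}[\rm (a)]
\item For a finite pointed poset $\calp$, the functor $\calt_{\calp,\aaa}$ is acyclic for all collections of split surjections if and only if $H^n(|\calp_I|;\Bbbk)=0$ for all $I$ and all $n>0$.
\item If $\Bbbk$ is arithmetical, the word ``split'' may be deleted from {\rm (a)}.
\item If $\Bbbk$ is not arithmetical, then $\hlim1\calt_{\calp,\aaa}\ne0$ for some collection of surjections on a simplicial poset with three vertices.
\end{enumerate}
\end{Th}

The paper is organised as follows. Section \ref{Sec-Prelim} fixes notation and collects basic facts. In Section \ref{Sec-Ring} we construct the extended polyhedral tensor product and prove Theorem \ref{Intro-ring} (as Theorem \ref{Thm-ring}). Section \ref{Sec-Limits} compares it with the higher limits and contains the proof of Theorem \ref{Intro-criterion}. Section \ref{Sec-Torsion} deals with torsion, and proves Theorem \ref{Intro-torsion} and its sharpness. Theorem \ref{Intro-arithmetical} is proved in Section \ref{Sec-Arith}.

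\section{Polyhedral products and higher limits}\label{Sec-Prelim}

In this section we recall the constructions of \cite{KL}, and set up a notation for relative cohomology that keeps excision out of the way.

\subsection{Posets}
Throughout, $\calp$ is a finite poset with a least element $*$. Its \emph{vertices} are the minimal elements of $\calp\setminus\{*\}$. We number them $V=\{1,\ldots,m\}$, and write $V(x)$ for the set of vertices $v\le x$. A \emph{type} is a pair $\omega=(I,J)$ of disjoint subsets of $V$. Thus
\[
\calp_I=\{x\mid I\subseteq V(x)\},\qquad \calp_{I,J}=\{x\in\calp_I\mid V(x)\cap J\ne\emptyset\}.
\]
Let $B=|\calp|$ be the order complex, and put $B_v=|\calp_{\{v\}}|$. An open simplex $x_0<\cdots<x_n$ lies in the order complex of an upper set exactly when $x_0$ belongs to that set. Hence
\[
S^\omega:=|\calp_I|\setminus|\calp_{I,J}|=\{b\in B\mid b\in B_v\text{ for }v\in I,\ b\notin B_v\text{ for }v\in J\}.
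\]

The poset is \emph{lower saturated} if any two objects $x,y$ with a common upper bound have a common lower bound $w$ with $V(w)=V(x)\cap V(y)$. Simplicial posets have this property.

\begin{Lem}\label{Lem-saturated}
If $\calp$ is lower saturated, then each component of each $\calp_I$ has a least element.
\end{Lem}

\begin{proof}
Two minimal elements of $\calp_I$ with a common upper bound have a common lower bound in $\calp_I$, so they are equal. Thus each $x\in\calp_I$ lies above a unique minimal element of $\calp_I$. This element is the same for comparable objects, and so is constant on components.
\end{proof}

\subsection{Polyhedral products}
Let $(\XA)=\{(X_v,A_v)\mid v\in V\}$ be a collection of CW pairs, where $A_v$ may be empty. Products carry the CW topology, and \emph{finite type} means finitely many cells in each dimension. Put $\calz(x)=\prod_vY_v$, where $Y_v=X_v$ if $v\in V(x)$ and $Y_v=A_v$ otherwise. The \emph{polyhedral product} $Z=\calz_\calp(\XA)$ is the homotopy colimit of this diagram of inclusions.

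The standard model of the homotopy colimit is the union of the sets $e\times\calz(x_0)$, where $e$ runs over the open simplices $x_0<\cdots<x_n$ of $B$. Therefore $Z$ is the subcomplex
\begin{equation}\label{Eq-Z}
Z=\Big\{(b,y)\in B\times\prod_vX_v\ \Big|\ \text{for each }v,\ b\in B_v\text{ or }y_v\in A_v\Big\}.
\end{equation}
This is Yu's polyhedral product \cite{Y} over the space $B$ with panels $B_v$.

\subsection{Polyhedral tensor products}
For a collection $\aaa=\{a_v\colon M_v\to N_v\}$ of maps of $\Bbbk$-modules, let $\calt_{\calp,\aaa}(x)$ be the tensor product over $v\in V$ of $M_v$ if $v\in V(x)$, and of $N_v$ otherwise. The $a_v$ make this a functor on $\calp\op$, with limit $\calt_\calp(\aaa)$.

The higher limits $\hlim nF$ of a functor $F$ on $\calp\op$ are the cohomology of the normalised complex
\[
C^n(\calp;F)=\prod_{x_0<\cdots<x_n}F(x_0),
\]
and $F$ is \emph{acyclic} if they vanish for $n>0$. For $\omega=(I,J)$, let $\chi_\omega$ be the functor that is constant with value $\Bbbk$ on $\calp_I\setminus\calp_{I,J}$ and zero elsewhere. For any module $G$, the complex $C^*(\calp;\chi_\omega\otimes G)$ is a relative simplicial cochain complex, and so
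\begin{equation}\label{Eq-chi}
\hlim n(\chi_\omega\otimes G)\cong H^n(|\calp_I|,|\calp_{I,J}|;G).
\end{equation}

\subsection{Cohomology of locally closed sets}
A subset $S$ of a CW complex is called \emph{locally closed} if $S=U\setminus U'$ for subcomplexes $U'\subseteq U$. We say that $S'$ is \emph{closed in $S$}, and that $S\setminus S'$ is \emph{open in $S$}, if $S'$ is the intersection of $S$ with a subcomplex. Write
\[
h[S]=h^*(U,U').
\]
By excision this depends only on $S$, since $U$ may be replaced by the smallest subcomplex containing $S$. In this notation the usual properties of triples and of relative products read as follows.

\begin{enumerate}[(H1)]
\item If $S'$ is closed in $S$, there is a long exact sequence
\[
\cdots\to h[S\setminus S']\to h[S]\to h[S']\xrightarrow{\ \delta\ }h[S\setminus S']\to\cdots.
\]
We call the first two maps \emph{extension} and \emph{restriction}. Both are transitive.
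\item If $T$ is closed (respectively open) in $S$, then restriction (respectively extension) is a morphism between the exact sequences of $S'\subseteq S$ and of $S'\cap T\subseteq T$.
\item There are cross products $h[S]\otimes h[T]\to h[S\times T]$ and cup products $h[S]\otimes h[T]\to h[S\cap T]$, compatible with restriction and extension in each variable. The coboundary of $x\times y$ is $\delta x\times y$ for a decomposition of the first factor, and $(-1)^{|x|}x\times\delta y$ for a decomposition of the second.
\end{enumerate}

\section{The cohomology ring}\label{Sec-Ring}

We now construct a ring homomorphism $\cale_\calp(\XA)\to h^*(Z)$ for any collection of pairs, and prove that it is an isomorphism for projective collections. Tensor products are taken over $\Bbbk=h^*(\pt)$, with the Koszul sign rule.

\subsection{The extended polyhedral tensor product}
Put $R_v=h^*(X_v,A_v)$, $M_v=h^*(X_v)$ and $N_v=h^*(A_v)$. The exact sequence of the pair is
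\[
R_v\xrightarrow{\ j\ }M_v\xrightarrow{\ a\ }N_v\xrightarrow{\ \delta\ }R_v.
\]
For a type $\omega=(I,J)$ define
\[
T^\omega_v=\begin{cases}X_v\setminus A_v&v\in I,\\ A_v&v\in J,\\ X_v&\text{otherwise},\end{cases}
\qquad
L_v^\omega=h[T_v^\omega]=\begin{cases}R_v&v\in I,\\ N_v&v\in J,\\ M_v&\text{otherwise}.\end{cases}
\]
Put $T^\omega=\prod_vT_v^\omega$, $L^\omega=L_1^\omega\otimes\cdots\otimes L_m^\omega$ and $H^\omega=h[S^\omega]=H^{I,J}$, and let
\[
\cala=\bigoplus_\omega H^\omega\otimes L^\omega.
\]
Let $\omega'=(I',J')$ be a second type. If $\omega\cup\omega'=(I\cup I',J\cup J')$ is a type, then $S^\omega\cap S^{\omega'}=S^{\omega\cup\omega'}$ and $T_v^\omega\cap T_v^{\omega'}=T_v^{\omega\cup\omega'}$. In that case we multiply the summands of types $\omega$ and $\omega'$ by taking the cup product in each tensor factor. Otherwise $S^\omega\cap S^{\omega'}=\emptyset$, and we declare the product to be zero. This makes $\cala$ a graded commutative algebra.

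Given $\omega=(I,J)$ and $v\notin I\cup J$, write $\omega^+=(I\cup\{v\},J)$ and $\omega^-=(I,J\cup\{v\})$. Then $S^{\omega^+}$ is closed in $S^\omega$ with complement $S^{\omega^-}$, so there is an exact sequence
\[
H^{\omega^-}\xrightarrow{\ j\ }H^\omega\xrightarrow{\ i\ }H^{\omega^+}\xrightarrow{\ \delta\ }H^{\omega^-}.
\]
Fix homogeneous elements $\xi_u\in L_u^\omega$ for $u\ne v$, put $d=|\xi_1|+\cdots+|\xi_{v-1}|$, and abbreviate
\[
\langle\alpha,\eta\rangle=\alpha\otimes\xi_1\otimes\cdots\otimes\xi_{v-1}\otimes\eta\otimes\xi_{v+1}\otimes\cdots\otimes\xi_m.
\]

\begin{Defi}\label{Def-E}
Let $\cali\subseteq\cala$ be the submodule spanned by the following elements, for all choices of $\omega$, $v$ and the $\xi_u$:
\begin{enumerate}[(R1)]
\item $\langle i\alpha,r\rangle-\langle\alpha,jr\rangle$, for $\alpha\in H^\omega$ and $r\in R_v$;
\item $\langle j\beta,\mu\rangle-\langle\beta,a\mu\rangle$, for $\beta\in H^{\omega^-}$ and $\mu\in M_v$;
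\item $\langle\delta\gamma,\nu\rangle+(-1)^{|\gamma|+d}\langle\gamma,\delta\nu\rangle$, for $\gamma\in H^{\omega^+}$ and $\nu\in N_v$.
\end{enumerate}
The \emph{extended polyhedral tensor product} $\cale_\calp(\XA)$ is the quotient of $\cala$ by the ideal that $\cali$ generates.
\end{Defi}

For projective collections we shall see that $\cali$ is already an ideal.

\subsection{The comparison map}
Suppose that $Y$ is locally closed in $B\times\prod_vX_v$, and that $Y\cap Z$ is open in $Z$. Let
\[
\phi_Y\colon h[Y]\to h[Y\cap Z]\to h^*(Z)
\]
be restriction followed by extension. By (H1) and (H2) these maps obey two rules.
\begin{enumerate}[(i)]
\item If $Y_1$ is closed in $Y$ and $Y_1\cap Z=Y\cap Z$, then $\phi_Y$ is restriction to $Y_1$ followed by $\phi_{Y_1}$.
\item If $Y_1$ is open in $Y$, then $\phi_{Y_1}$ is extension to $Y$ followed by $\phi_Y$.
\end{enumerate}
At a point of $Z$, the condition $y_v\notin A_v$ implies $b\in B_v$, and the condition $b\notin B_v$ implies $y_v\in A_v$, by \eqref{Eq-Z}. Hence
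\[
O^\omega:=Z\cap(S^\omega\times T^\omega)=\{(b,y)\in Z\mid y_v\notin A_v\text{ for }v\in I,\ b\notin B_v\text{ for }v\in J\}
\]
is open in $Z$. Define $\phi\colon\cala\to h^*(Z)$ on the summand of type $\omega$ by
\[
\phi(\alpha\otimes\xi_1\otimes\cdots\otimes\xi_m)=\phi_{S^\omega\times T^\omega}(\alpha\times\xi_1\times\cdots\times\xi_m).
\]
This is composed of cross products, excisions and maps induced by inclusions of pairs, so it is natural in $(\XA)$.

\begin{Prop}\label{Prop-phi}
For any collection of CW pairs, $\phi$ is a homomorphism of algebras that vanishes on $\cali$.
\end{Prop}

\begin{proof}
Let $z\in h[S^\omega\times T^\omega]$ and $z'\in h[S^{\omega'}\times T^{\omega'}]$. By (H3), the product of their images in $h^*(Z)$ is obtained from
\[
z\cup z'\in h[(S^\omega\cap S^{\omega'})\times(T^\omega\cap T^{\omega'})]
\]
by restricting to $O^\omega\cap O^{\omega'}$ and extending to $Z$. The cup product of two cross products is the cross product of the factorwise cup products, with the Koszul sign. So $\phi$ is multiplicative, and it clearly preserves the unit.

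Now fix $\omega$, $v$ and the $\xi_u$, and identify tensors with their cross products. Write
\[
(S,S',S'')=(S^\omega,S^{\omega^+},S^{\omega^-}),\qquad(T,T',T'')=(T^\omega,T^{\omega^-},T^{\omega^+}).
\]
One prime marks a closed subset, and two primes mark its open complement. By \eqref{Eq-Z}, $Z$ does not meet $S''\times T''$.

For (R1), consider $\phi_{S\times T''}\langle\alpha,r\rangle$. It equals $\phi\langle i\alpha,r\rangle$ by rule (i) for $S'\times T''\subseteq S\times T''$. It equals $\phi\langle\alpha,jr\rangle$ by rule (ii) for $S\times T''\subseteq S\times T$. In the same way, $\phi_{S''\times T}\langle\beta,\mu\rangle$ equals both $\phi\langle\beta,a\mu\rangle$ and $\phi\langle j\beta,\mu\rangle$, which gives (R2).

For (R3), put $D=(S'\times T)\cup(S\times T')$, so that $D\cap Z=O^\omega$. The set $S'\times T'$ is closed in $D$, and its complement is the disjoint union of the open subsets $S''\times T'$ and $S'\times T''$. Consider the coboundary of $\langle\gamma,\nu\rangle\in h[S'\times T']$ in $h[S''\times T']\oplus h[S'\times T'']$. Restricting to the closed subsets $S\times T'$ and $S'\times T$ of $D$, and using (H2) and (H3), we find that its components are
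\[
\langle\delta\gamma,\nu\rangle\qquad\text{and}\qquad(-1)^{|\gamma|+d}\langle\gamma,\delta\nu\rangle.
\]
By exactness, their extensions to $D$ add up to zero. Applying $\phi_D$ and rule (ii) shows that $\phi$ kills (R3).
\end{proof}

\subsection{Normal forms}
Assume from now on in this section that the collection is projective. The images of $j$, $a$ and $\delta$ are then projective. So we may choose submodules $K_v\cong\Ker a_v$, $E_v\cong\Ima a_v$ and $C_v\cong\Coker a_v$ with
\begin{equation}\label{Eq-split}
R_v=K_v\oplus\delta C_v,\qquad M_v=E_v\oplus jK_v,\qquad N_v=C_v\oplus aE_v,
\end{equation}
where $j$, $a$ and $\delta$ are injective on $K_v$, $E_v$ and $C_v$ respectively. Let $W^\omega\subseteq L^\omega$ be the tensor product of the first summands. Thus its $v$-th factor is $K_v$ for $v\in I$, $C_v$ for $v\in J$, and $E_v$ otherwise. Put
\[
\caln=\bigoplus_\omega H^\omega\otimes W^\omega\subseteq\cala.
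\]

\begin{Lem}\label{Lem-span}
$\cala=\caln+\cali$.
\end{Lem}

\begin{proof}
The module $\cala$ is spanned by tensors in which each $\xi_v$ lies in one of the two summands in \eqref{Eq-split}. Suppose that $\xi_v$ lies in the second summand. Then it is $jr$, $a\mu$ or $\delta\nu$, with $r\in K_v$, $\mu\in E_v$ or $\nu\in C_v$. The relation (R1), (R2) or (R3), respectively, replaces the tensor by one whose $v$-th factor is $r$, $\mu$ or $\nu$, and whose factors $\xi_u$ for $u\ne v$ are unchanged. After at most $m$ such steps we arrive in $\caln$.
\end{proof}

For $x\in\calp_I\setminus\calp_{I,J}$, let $\theta_\omega(x)\colon L^\omega\to\calt_{\calp,\aaa}(x)$ be the map that applies $j$ to the factors with $v\in I$, applies $a$ to those with $v\notin V(x)\cup J$, and is the identity on the others.

\begin{Lem}\label{Lem-theta}
These maps form natural transformations $\theta_\omega\colon\chi_\omega\otimes L^\omega\to\calt_{\calp,\aaa}$. Their sum restricts to an isomorphism
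\[
\theta\colon\bigoplus_\omega\chi_\omega\otimes W^\omega\xrightarrow{\ \cong\ }\calt_{\calp,\aaa}.
\]
\end{Lem}

\begin{proof}
Let $x\le y$, with $y\in\calp_I\setminus\calp_{I,J}$. If $x\in\calp_I$, then $x\notin\calp_{I,J}$ and naturality is clear. Otherwise some $v\in I$ is not in $V(x)$, and naturality follows from $aj=0$. At an object $x$, the map $\theta$ is the tensor product of the isomorphisms $K_v\oplus E_v\to M_v$ for $v\in V(x)$, and $C_v\oplus E_v\to N_v$ for $v\notin V(x)$.
\end{proof}

\begin{Lem}\label{Lem-iso}
The restriction $\phi\colon\caln\to h^*(Z)$ is an isomorphism.
\end{Lem}

\begin{proof}
For a locally closed $S\subseteq B$, put $Z_S=Z\cap(S\times\prod_vX_v)$. Define
\[
\Phi_S\colon\bigoplus_\omega h[S\cap S^\omega]\otimes W^\omega\to h[Z_S]
\]
by the cross product into $h[(S\cap S^\omega)\times T^\omega]$, followed by restriction to $Z_S\cap O^\omega$ and extension to $Z_S$. Then $\Phi_B=\phi|_\caln$. We show that every $\Phi_S$ is an isomorphism.

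A closed subset $S'$ of $S$ gives a long exact sequence in the target. It gives one in the source as well, because the $W^\omega$ are projective. By (H2) and (H3), the maps $\Phi_{S\setminus S'}$, $\Phi_S$ and $\Phi_{S'}$ form a morphism between these sequences. An open simplex of maximal dimension in $S$ is open in $S$. By the five lemma and induction on the number of simplices, we may therefore assume that $S$ is a single open simplex $e$.

Let $x$ be the least element of the chain $e$. Then $Z_e=e\times\calz(x)$. By the suspension isomorphism and the K\"unneth hypothesis, the cross product identifies $h[Z_e]$ with $h[e]\otimes\calt_{\calp,\aaa}(x)$. The set $e\cap S^\omega$ is $e$ if $x\in\calp_I\setminus\calp_{I,J}$, and is empty otherwise. In the first case, restriction from $T^\omega$ to $T^\omega\cap\calz(x)$ replaces $X_v$ by $A_v$ for $v\notin V(x)\cup J$. Extension to $\calz(x)$ then replaces $X_v\setminus A_v$ by $X_v$ for $v\in I$. Hence
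\begin{equation}\label{Eq-cell}
\Phi_e=1\otimes\theta(x),
\end{equation}
which is an isomorphism by Lemma \ref{Lem-theta}.
\end{proof}

\begin{Thm}\label{Thm-ring}
For any finite pointed poset and any projective collection, $\cali$ is an ideal, and the maps
\[
\caln\to\cala/\cali=\cale_\calp(\XA)\xrightarrow{\ \phi\ }h^*(\calz_\calp(\XA))
\]
are isomorphisms. The second is a natural isomorphism of algebras.
\end{Thm}

\begin{proof}
The first map is surjective by Lemma \ref{Lem-span}, and the composite is bijective by Lemma \ref{Lem-iso}. So both maps are bijective. In particular $\cali$ is the kernel of the algebra homomorphism $\phi$ of Proposition \ref{Prop-phi}, and is an ideal.
\end{proof}

\begin{Rma}
The proof applies to any finite complex $B$ with subcomplexes $B_v$, on replacing $V(x)$ by $\{v\mid e\subseteq B_v\}$ in the last step of Lemma \ref{Lem-iso}. It therefore computes the ring for all projective collections over a finite space with faces in the sense of \cite{Y}. Moreover, restriction and extension commute with stable operations. So for mod $p$ cohomology the Cartan formula on $\cala$ gives the action of the Steenrod algebra on $H^*(Z)$.
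\end{Rma}

\section{Comparison with the polyhedral tensor product}\label{Sec-Limits}

Restriction to the subspaces $\{x\}\times\calz(x)$ of $Z$ defines the map $\rho$ of the introduction. In this section we identify it in terms of normal forms.

\begin{proof}[Proof of Theorem \ref{Intro-criterion}]
(a) By \eqref{Eq-chi}, $\varprojlim\chi_\omega$ is free on the components of $|\calp_I|$ that miss $|\calp_{I,J}|$. Evaluation at the points $x\in\calp_I\setminus\calp_{I,J}$ gives a map $\epsilon_\omega\colon H^\omega\to\varprojlim\chi_\omega$ with kernel $\overline H^\omega$. It is split surjective, since on each such component we can pull back classes from a point. Lemma \ref{Lem-theta} gives
\[
\calt_\calp(\aaa)\cong\bigoplus_\omega(\varprojlim\chi_\omega)\otimes W^\omega.
\]
The maps $\Phi_S$ commute with restriction to the closed subsets $\{x\}$ of $B$. So \eqref{Eq-cell} identifies $\rho\circ\phi|_\caln$ with $\bigoplus_\omega\epsilon_\omega\otimes1$, and (a) follows from Theorem \ref{Thm-ring}.

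(b) If the $a_v$ are surjective, then $W^{I,J}=0$ for $J\ne\emptyset$. The module $\overline H^{I,\emptyset}$ is the sum of the reduced cohomologies of the components of $|\calp_I|$. This proves sufficiency. For necessity take $(X_v,A_v)=(S^2,*)$ for all $v$, so that every $W^{I,\emptyset}$ is free of rank one.

(c) For ordinary cohomology, \eqref{Eq-chi} identifies $H^\omega$ with $\hlim*\chi_\omega$. The transformations $\theta_\omega$ therefore induce a natural map
\[
\psi\colon\cala\to\hlim*\calt_{\calp,\aaa}.
\]
Its restriction to $\caln$ is bijective by Lemma \ref{Lem-theta}. With Theorem \ref{Thm-ring} this proves the additive statement.

The target of $\psi$ carries the cup product of a functor of algebras, with the Koszul sign rule. The products $H^\omega\otimes H^{\omega'}\to H^{\omega\cup\omega'}$ are the cup products induced by $\chi_\omega\otimes\chi_{\omega'}=\chi_{\omega\cup\omega'}$, where the right side is read as zero if $\omega\cup\omega'$ is not a type. At each object where both $\chi_\omega$ and $\chi_{\omega'}$ are nonzero, we have
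\[
\theta_\omega(\xi)\,\theta_{\omega'}(\xi')=\theta_{\omega\cup\omega'}(\xi\xi').
\]
By naturality of cup products, $\psi$ is a homomorphism of algebras.

The maps $j\colon H^{\omega^-}\to H^\omega$ and $i\colon H^\omega\to H^{\omega^+}$ are induced by the inclusion $\chi_{\omega^-}\to\chi_\omega$ and the projection $\chi_\omega\to\chi_{\omega^+}$. By the definition of $\theta$ and the identity $aj=0$, the relations (R1) and (R2) already hold for the corresponding natural transformations. So $\psi$ kills them.

Now let $a_v$ be surjective, and write $\nu=a\mu$ in (R3). Then $\delta\nu=0$, and modulo (R2) we have $\langle\delta\gamma,a\mu\rangle\equiv\langle j\delta\gamma,\mu\rangle=0$. Thus $\psi$ kills (R3) too, and factors through $\cale_\calp(\XA)$. The resulting algebra homomorphism is bijective, because $\caln\cong\cale_\calp(\XA)$.
\end{proof}

By Lemma \ref{Lem-saturated}, lower saturated posets satisfy the condition in (b). They are far from the only ones.

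\begin{Exmp}
Let $\calq$ be a finite poset, and form $\calp$ by placing two vertices and a base point below all of $\calq$. Then $\calp_{\{1,2\}}=\calq$, and the other $\calp_I$ have least elements. So the condition in (b) says that the components of $|\calq|$ are $h^*$-acyclic, whereas lower saturation requires each of them to have a least element. If $\calq$ is the poset of nonempty faces of a triangulation of $\R P^2$, then $\calp$ is not lower saturated. Yet the condition holds for ordinary cohomology over a field exactly when the characteristic is not $2$.
\end{Exmp}

The next example shows why relative cohomology has to enter Theorem \ref{Intro-ring}.

\begin{Exmp}\label{Ex-Hopf}
Let $\calp=\{*,1,2\}$ with two vertices, so that $B$ is an interval with endpoints $B_1$ and $B_2$. Let both pairs be $(X,S^3)$, where $X$ is the mapping cylinder of a map $S^3\to S^2$ of Hopf invariant $q$. Use integral coefficients. The ring maps $a_v$ do not depend on $q$. Here $E_v$, $K_v$ and $C_v$ have generators $1$, $r$ and $c$ of degrees $0$, $2$ and $3$, and $r^2=\pm q\,\delta c$.

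By Theorem \ref{Thm-ring}, $H^*(Z)$ is free, of ranks $1,2,2,1$ in degrees $0,2,5,7$. Let $u$ generate $H^{\{1\},\{2\}}=H^0(B_1)$. Then $\delta u$ generates $H^{\emptyset,\{1,2\}}=H^1(B,\partial B)$, and $\delta u\otimes c\otimes c$ generates $H^7(Z)$. Multiplying classes of types $(\{1\},\emptyset)$ and $(\{1\},\{2\})$ and using (R3), we get
\[
(1\otimes r\otimes1)(u\otimes r\otimes c)=u\otimes r^2\otimes c=\pm q\,(\delta u\otimes c\otimes c).
\]
In $\hlim*\calt_{\calp,\aaa}$, on the other hand, the classes of degrees $2$ and $5$ lie in $\hlim0$ and the class of degree $7$ lies in $\hlim1$. So all such products vanish there, and the two rings are not isomorphic when $q\ne0$.
\end{Exmp}

\section{Pairs with torsion}\label{Sec-Torsion}

In this section $\Bbbk$ is a principal ideal domain, cohomology is ordinary cohomology, and all pairs are of finite type.

\subsection{The additive structure}
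By an \emph{arrow} we mean a map $f\colon D\to D'$ of cochain complexes of $\Bbbk$-modules. It is \emph{free} if $D$ and $D'$ consist of free modules. Arrows are the complexes in the abelian category of $\Bbbk$-linear maps, and we write $\cald$ for the derived category. An arrow has a long exact sequence
\[
\calh(f)\colon\quad\cdots\to H^n(\fib f)\to H^n(D)\to H^n(D')\to H^{n+1}(\fib f)\to\cdots,
\]
where $\fib f$ is the mapping cone shifted by one. We regard $\calh(f)$ as a single complex of $\Bbbk$-modules. So $\calh$ is a homological functor from $\cald$ to the abelian category of complexes, and it preserves direct sums.

The following lemma is an instance of a known principle: an invariant with projective resolutions of length one classifies objects (compare \cite[Section 4.4]{MN}). We include the proof, which also constructs an arrow from its exact sequence.

\begin{Lem}\label{Lem-classify}
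If $\calh(f)\cong\calh(f')$, then $f\cong f'$ in $\cald$.
\end{Lem}

\begin{proof}
Consider the short exact sequence of arrows
\[
0\to(0\to\Bbbk)\to(\Bbbk\xrightarrow{1}\Bbbk)\to(\Bbbk\to0)\to0.
\]
Its three terms corepresent $H^0(D')$, $H^0(D)$ and $H^0(\fib f)$ in $\cald$. If $p$ is a shift of one of them, then $\calh(p)$ is the complex $\Bbbk\xrightarrow{\cong}\Bbbk$, starting at the term that $p$ corepresents and generated by the identity of $p$. Hence
\begin{equation}\label{Eq-Yoneda}
\cald(p,f)\cong\Hom(\calh(p),\calh(f)).
\end{equation}
The same holds for any direct sum $p$ of such shifts. Call these sums \emph{elementary}. Since submodules of free modules are free, every exact complex of free modules is a direct sum of complexes $\Bbbk\xrightarrow{\cong}\Bbbk$. So it has the form $\calh(p)$ with $p$ elementary.

Choose a surjection $\calh(p_0)\to\calh(f)$ with $p_0$ elementary. Its kernel is an exact complex of free modules, so it is $\calh(p_1)$ with $p_1$ elementary. By \eqref{Eq-Yoneda}, the inclusion is induced by a morphism $p_1\to p_0$. Let $g$ be the cone of this morphism. Since $\calh(p_1)\to\calh(p_0)$ is injective, its cokernel is $\calh(g)$.

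Again by \eqref{Eq-Yoneda}, the surjection is induced by a morphism $p_0\to f$, and the composite $p_1\to p_0\to f$ is zero. So $p_0\to f$ factors through a morphism $g\to f$. This induces an isomorphism on $\calh$, and is therefore an isomorphism in $\cald$. The same argument, applied to $\calh(p_0)\to\calh(f)\cong\calh(f')$, gives $g\cong f'$.
\end{proof}

For a collection of arrows $\mathbf f=\{f_v\}$, the functor $\calt_{\calp,\mathbf f}$ takes values in complexes. As in the introduction, $\mathbf R\calt_\calp(\mathbf f)$ is the total complex of $C^*(\calp;\calt_{\calp,\mathbf f})$.

\begin{proof}[Proof of Theorem \ref{Intro-torsion}]
Let $f^0_v\colon C^*(X_v)\to C^*(A_v)$ be restriction of cellular cochains. It is a free arrow, and $\calh(f_v^0)$ is the exact sequence of the pair. The cells of $Z$ are the products of a simplex $x_0<\cdots<x_n$ with a cell of $\calz(x_0)$. By finite type, $C^*(\calz(x))=\calt_{\calp,\mathbf f^0}(x)$. Thus the cellular cochain complex of $Z$ is $\mathbf R\calt_\calp(\mathbf f^0)$.

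By Lemma \ref{Lem-classify}, $f_v\cong f_v^0$ in $\cald$. A homotopically projective resolution by projective objects gives quasi-isomorphisms $f_v\leftarrow g_v\to f_v^0$, with $g_v$ a free arrow. A complex of free $\Bbbk$-modules is a direct sum of complexes of free modules with at most two nonzero terms, so tensoring with it preserves quasi-isomorphisms. Hence the maps
\[
\calt_{\calp,\mathbf f}\leftarrow\calt_{\calp,\mathbf g}\to\calt_{\calp,\mathbf f^0}
\]
are quasi-isomorphisms at every object. As $C^n(\calp;-)$ vanishes for large $n$, they induce quasi-isomorphisms of total complexes.

Finally, suppose that $a_v$ is surjective and that $f_v$ lifts it to free resolutions, degree by degree. Then $\calh(f_v)$ and the exact sequence of the pair both break up into the sequences $0\to\Ker a_v\to M_v\to N_v\to0$. So they are isomorphic.
\end{proof}

\subsection{The multiplicative structure}
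We now take $\Bbbk=\Z$, and show that the hypothesis of Theorem \ref{Intro-ring} cannot be relaxed for any pair.

\begin{Prop}\label{Prop-sharp}
Suppose that one of $M=H^*(X)$, $N=H^*(A)$ and $R=H^*(X,A)$ has torsion. Then there is a poset with three vertices for which $\phi$ is not surjective for the collection $(X,A)$, $(\pt,\emptyset)$, $(\pt,\emptyset)$.
\end{Prop}

\begin{proof}
Let $(U,U')$ be a finite simplicial pair. Let $\calq$ be the set of nonempty simplices of $U$ under reverse inclusion, and let $\calq'$ be the upper set of simplices of $U'$. Form $\calp=\{*,1,2,3\}\sqcup\calq$, with $2$ and $3$ below all of $\calq$, and $1$ below exactly the objects of $\calq'$. By \eqref{Eq-Z},
\[
Z=(U'\times X)\cup(U\times A).
\]
For $v=2,3$ we have $N_v=0$, and $j\colon R_v\to M_v$ is bijective. By (R1), the image of $\phi$ is therefore spanned by the images of the three summands with $2,3\in I$. These are
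\[
H^*(U)\otimes M,\qquad H^*(U')\otimes R,\qquad H^*(U,U')\otimes N.
\]
Let $p$ be a prime for which there is $p$-torsion, and let $\Gamma$ be a triangulated mod $p$ Moore space. Recall that the cokernel of the cross product is the $\Tor$ term of the K\"unneth formula.

If $M$ has $p$-torsion, take $U=U'=\Gamma$. Then $Z=\Gamma\times X$. By (R1) the image of $\phi$ is that of the cross product on $H^*(\Gamma)\otimes M$, which is not surjective. If $N$ has $p$-torsion, take $U=\Gamma$ and $U'=\emptyset$. Then $Z=\Gamma\times A$, and the same argument applies with (R2).

If $R$ has $p$-torsion, let $U$ be the cone on $U'=\Gamma$, and choose a vertex $u_0\in\Gamma$. The subspace $u_0\times X$ is a retract of $Z$, and a deformation retract of $(u_0\times X)\cup(U\times A)$. By excision,
\[
H^*(Z)\cong M\oplus H^*\big((\Gamma,u_0)\times(X,A)\big).
\]
We have $H^*(U)=\Z$ and $H^*(U,U')=\delta H^*(\Gamma,u_0)$. So by (R1) and (R3), the image of $\phi$ is spanned by the images of $1\otimes M$ and $H^*(\Gamma,u_0)\otimes R$. The former is the first summand. The latter is the image of the cross product in the second summand, which is again a proper subgroup.
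\end{proof}

In fact the long exact sequences, together with all their cup products, do not determine the integral ring. The obstruction is already present for cartesian products, where it is classical \cite{P}.

\begin{Exmp}\label{Ex-RP}
Let $\calp$ be the poset of subsets of $\{1,2\}$, with pairs $(X,*)$ and $(\R P^2,*)$. Then $Z\simeq X\times\R P^2$. The spaces $X=\R P^3$ and $X=\R P^2\vee S^3$ have isomorphic integral cohomology rings.

In the first case, let $x$ and $y$ be the mod $2$ classes of degree one from the two factors. The integral Bocksteins of $x$ and $xy$ are torsion classes of degrees $2$ and $3$. Their product reduces mod $2$ to $x^2(x^2y+xy^2)=x^3y^2\ne0$. In the second case, all torsion classes of degrees $2$ and $3$ are pulled back from the four-dimensional retract $\R P^2\times\R P^2$, so all such products vanish.
\end{Exmp}

\section{Acyclicity over arithmetical rings}\label{Sec-Arith}

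In this section $\Bbbk$ is an arbitrary commutative ring. We first study tensor products of surjections, and then pass to functors on posets. We use Jensen's theorem \cite{J} that $\Bbbk$ is arithmetical if and only if the ideals of each localisation at a maximal ideal are totally ordered by inclusion.

\subsection{Tensor products of surjections}
Write $[a]$ for a map $a\colon M\to N$ regarded as a complex in degrees $0$ and $1$. When all $M_v=\Bbbk$, the next proposition is the generalised Chinese remainder theorem (see \cite{Ma}).

\begin{Prop}\label{Prop-tensor}
Let $a_v\colon M_v\to N_v$, for $1\le v\le n$, be surjections. Assume that they are all split, or that $\Bbbk$ is arithmetical. Then $[a_1]\otimes\cdots\otimes[a_n]$ has no cohomology in positive degrees.
\end{Prop}

\begin{proof}
If $a_v$ is split, then $[a_v]$ is homotopy equivalent to $\Ker a_v$ in degree $0$, and the claim follows.

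Let $\Bbbk$ be arithmetical. By localising, we may assume that its ideals are totally ordered. Any surjection can be written as $F/U\to F/U'$, with $F$ free and $U\subseteq U'$. Replacing $F$, $U$ and $U'$ by finitely generated approximations exhibits it as a filtered colimit of surjections between finitely presented modules. So we may assume that all $M_v$ and $N_v$ are finitely presented. Such a module is a finite direct sum of cyclic modules \cite{W}. Indeed, in any matrix over $\Bbbk$ one entry divides all the others, and so presentation matrices can be diagonalised.

Consider the complex $[a_1]\otimes[a_2]$, namely
\[
M_1\otimes M_2\xrightarrow{\ d^0\ }(N_1\otimes M_2)\oplus(M_1\otimes N_2)\xrightarrow{\ d^1\ }N_1\otimes N_2.
\]
By right exactness of the tensor product it has the form
\[
G\to G/G_1\oplus G/G_2\to G/(G_1+G_2)
\]
for submodules $G_1,G_2$ of $G=M_1\otimes M_2$. So it is exact in degrees $1$ and $2$.

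We claim that $d^1$ has a section. Decompose $N_1$ and $N_2$ into cyclic modules. Then $N_1\otimes N_2$ is a direct sum of modules $\Bbbk e_1\otimes\Bbbk e_2\cong\Bbbk/(\fa_1+\fa_2)$, where $\fa_v$ is the annihilator of the generator $e_v\in N_v$. If $\fa_1\subseteq\fa_2$, lift $e_1$ to $\tilde e_1\in M_1$. The element $\tilde e_1\otimes e_2\in M_1\otimes N_2$ is killed by $\fa_2=\fa_1+\fa_2$, and $d^1$ maps it to $\pm e_1\otimes e_2$. This defines a section on that summand. The case $\fa_2\subseteq\fa_1$ is symmetric, and the claim follows.

Consequently $[a_1]\otimes[a_2]$ is the direct sum of a contractible complex and the complex $[M_1\otimes M_2\to\Ker d^1]$. The latter is again a surjection between finitely presented modules, since $\Ker d^1$ is a direct summand of the middle term. By induction, $[a_1]\otimes\cdots\otimes[a_n]$ is homotopy equivalent to $[a]$ for a single surjection $a$.
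\end{proof}

\subsection{Functors on cubes}
Let $F$ be a contravariant functor from the subsets of $V$ to $\Bbbk$-modules. For $\tau\subseteq\sigma\subseteq V$, let $C_{\tau,\sigma}(F)$ be the total complex of the cube $\{F(\upsilon)\}_{\tau\subseteq\upsilon\subseteq\sigma}$, with $F(\upsilon)$ in degree $|\sigma\setminus\upsilon|$. Call $F$ \emph{good} if no $C_{\emptyset,\sigma}(F)$ has cohomology in positive degrees.

\begin{Lem}\label{Lem-good}
Suppose that $H^n(|\calp_I|;\Bbbk)=0$ for all $I$ and all $n>0$. If $F$ is good, then the functor $x\mapsto F(V(x))$ on $\calp\op$ is acyclic.
\end{Lem}

\begin{proof}
For $v\in\tau$, the complex $C_{\tau\setminus v,\sigma}$ is the fibre of the evident map $C_{\tau,\sigma}\to C_{\tau\setminus v,\sigma\setminus v}$. So there are exact sequences
\[
H^n(C_{\tau\setminus v,\sigma})\to H^n(C_{\tau,\sigma})\to H^n(C_{\tau\setminus v,\sigma\setminus v}).
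\]
By induction on $|\tau|$, no $C_{\tau,\sigma}(F)$ has cohomology in positive degrees. Taking $|\sigma\setminus\tau|=1$ and composing shows that all structure maps of $F$ are surjective.

We now use induction on the number of sets at which $F$ is nonzero. Let $I$ be a minimal such set, and put $G=F(I)$. Let $G_I$ be the functor that is constant with value $G$ on the sets containing $I$, and zero elsewhere. The structure maps $F(\sigma)\to F(I)$ define a surjection $F\to G_I$. Let $F'$ be its kernel, which is nonzero at fewer sets than $F$.

For $\sigma\ne I$ the complex $C_{\emptyset,\sigma}(G_I)$ is exact, so $C_{\emptyset,\sigma}(F')$ has the same cohomology as $C_{\emptyset,\sigma}(F)$. Also $C_{\emptyset,I}(F')=0$, by minimality of $I$. Hence $F'$ is good, and its pullback to $\calp$ is acyclic by induction.

By \eqref{Eq-chi}, the pullback of $G_I$ has higher limits $H^n(|\calp_I|;G)$. The simplicial cochain complex of $|\calp_I|$ over $\Bbbk$ is a bounded complex of finitely generated free modules, exact in positive degrees. It therefore splits, and remains exact in positive degrees after tensoring with $G$. So the pullback of $G_I$ is acyclic, and the long exact sequence of higher limits completes the induction.
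\end{proof}

\begin{proof}[Proof of Theorem \ref{Intro-arithmetical}]
We prove (a) and (b) together. We have $\calt_{\calp,\aaa}(x)=F(V(x))$, where $F(\sigma)$ is the tensor product of the $M_v$ for $v\in\sigma$ and the $N_v$ for $v\notin\sigma$. The complex $C_{\emptyset,\sigma}(F)$ is the tensor product of the $[a_v]$ for $v\in\sigma$ and the $[N_v\to0]$ for $v\notin\sigma$. So $F$ is good by Proposition \ref{Prop-tensor}, and Lemma \ref{Lem-good} shows that the condition on $\calp$ is sufficient.

Conversely, given $I$, let $a_v$ be $\Bbbk\to0$ for $v\in I$, and the identity of $\Bbbk$ otherwise. These are split surjections, and $\calt_{\calp,\aaa}=\chi_{(I,\emptyset)}$. So the condition is necessary by \eqref{Eq-chi}.

For (c), since the lattice of ideals is not distributive, there are ideals $\fa_1,\fa_2,\fa_3$ and an element
\[
r\in(\fa_1+\fa_2)\cap(\fa_1+\fa_3)\quad\text{with}\quad r\notin\fa_1+(\fa_2\cap\fa_3).
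\]
Let $a_v\colon\Bbbk\to\Bbbk/\fa_v$ be the projection. Let $\calq$ be the poset of proper subsets of $\{1,2,3\}$, and let $\calp$ be obtained by adding two incomparable objects $t,t'$ above all of $\calq$. This is the simplicial poset of two triangles glued along their boundaries.

Every chain in $\calp$ lies in $\calp_{\le t}$ or in $\calp_{\le t'}$, and these subposets meet in $\calq$. The limit of $\calt_{\calp,\aaa}$ over each of them is $\Bbbk$. So the Mayer--Vietoris sequence of cochain complexes gives an exact sequence
\[
\Bbbk\oplus\Bbbk\to\varprojlim\nolimits_\calq\calt_{\calp,\aaa}\to\hlim1_\calp\calt_{\calp,\aaa}.
\]
The middle term consists of the triples $(r_v)\in\prod_v\Bbbk/\fa_v$ with $r_u\equiv r_v$ modulo $\fa_u+\fa_v$ for all $u,v$. The image of the first map consists of the triples that come from a single element of $\Bbbk$. The triple $(r,0,0)$ belongs to the middle term. If it came from $s\in\Bbbk$, then $s\in\fa_2\cap\fa_3$ and $r-s\in\fa_1$, contrary to the choice of $r$. Hence $\hlim1\calt_{\calp,\aaa}\ne0$.
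\end{proof}

\begin{thebibliography}{BBCG3}

\bibitem[BBCG1]{BBCG1} A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. \textbf{225} (2010), 1634--1668.

\bibitem[BBCG2]{BBCG2} A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, \emph{A spectral sequence for polyhedral products}, arXiv:1511.08292.

\bibitem[BBCG3]{BBCG3} A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, \emph{A Cartan formula for the cohomology of polyhedral products and its application to the ring structure}, arXiv:2009.06818.

\bibitem[CD]{CD} G. Carri\'on Santiago and A. D\'iaz Ramos, \emph{Mackey functors for posets}, arXiv:2312.13989.

\bibitem[DJ]{DJ} M. W. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

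\bibitem[J]{J} C. U. Jensen, \emph{Arithmetical rings}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 115--123.

\bibitem[KL]{KL} D. Kishimoto and R. Levi, \emph{Polyhedral products over finite posets}, Kyoto J. Math. \textbf{62} (2022), no. 3. Theorem numbers refer to arXiv:1903.07951.

\bibitem[Ma]{Ma} T. Maszczyk, \emph{Distributive lattices and cohomology}, IM PAN Preprint 720 (2010).

\bibitem[MN]{MN} R. Meyer and R. Nest, \emph{$C^*$-algebras over topological spaces: filtrated K-theory}, arXiv:0810.0096.

\bibitem[NR]{NR} D. Notbohm and N. Ray, \emph{On Davis--Januszkiewicz homotopy types I; formality and rationalisation}, Algebr. Geom. Topol. \textbf{5} (2005), 31--51.

\bibitem[P]{P} F. P. Palermo, \emph{The cohomology ring of product complexes}, Trans. Amer. Math. Soc. \textbf{86} (1957), 174--196.

\bibitem[W]{W} R. B. Warfield, Jr., \emph{Decomposability of finitely presented modules}, Proc. Amer. Math. Soc. \textbf{25} (1970), 167--172.

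\bibitem[Y]{Y} L. Yu, \emph{A unifying view toward polyhedral products through panel structures}, arXiv:2103.04281.

\bibitem[Z]{Z} Q. Zheng, \emph{The cohomology algebra of polyhedral product spaces}, arXiv:1206.6629.

\end{thebibliography}

\end{document}
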